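\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\let\f\frac

\begin{document}

\title{\Large\bf IMPOSSIBILITY of PERMANENT BLACK HOLES in the RELATIVISTIC THEORY of GRAVITATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown, with no assumption of symmetry or of regularity inside the black hole, that in the relativistic theory of gravitation the area of the event horizon of an isolated system is integrable in time. Under the causality principle and a decay condition the integral is at most $16\pi M/m^2$, where $M$ is the total energy and $m$ is the graviton mass. If the horizon obeys the usual regularity and causality conditions and has bounded curvature, it cannot exist at all. The graviton mass does not, however, bound the density of matter: a counterexample is given.
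\end{abstract}

In article \cite{OS} J.\,R.~Oppenheimer and H.~Snyder showed that in the general theory of relativity (GTR) a ball of dust contracts behind an event horizon. By Hawking's theorem \cite{HE} the area of such a horizon \textit{cannot decrease}, so that in the GTR a black hole, once formed, is permanent.

In the relativistic theory of gravitation (RTG) \cite{L}, whose equations go back to \cite{FMS}, gravitation is a massive field in the Minkowski space. The usual Schwarzschild horizon is absent from its static spherically symmetric solutions \cite{VL}; see also \cite{V}, and \cite{DJ} for Killing horizons in general theories with two metrics. Non-static collapse in the RTG was studied in \cite{GLM,ADS}. S.\,S.~Gershtein, A.\,A.~Logunov and M.\,A.~Mestvirishvili \cite{GLM} considered a spherically symmetric body and concluded that its density stays bounded and that no black hole is formed. They assume that the metric is everywhere of class $C^3$ and infer boundedness from continuity. This inference is valid only on bounded intervals of the Minkowski time.

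The work closest to ours is that of M.~Mirbabayi and A.~Gruzinov \cite{MG}. For a different mass term, in spherical symmetry and in a quasi-stationary approximation, they argued that a black hole absorbs the negative energy of its screening field and disappears in a time of order $1/(m^2M)$. The mechanism is that of phantom accretion \cite{BDE}. Perturbative time-dependent black holes in ghost-free massive gravity were constructed in \cite{R}.

Here we treat the exact equations of the RTG, with no symmetry, for arbitrary matter and for any value of $m>0$. We obtain an inequality for the horizon area which excludes a permanent black hole, Eq.~\eqref{main}, and an explicit bound in terms of the total energy, Eq.~\eqref{sharp}. From these we deduce the absence of horizons under conditions imposed on the horizon alone, Eq.~\eqref{curv}. Lastly we show that the density bound claimed in \cite{GLM} does not hold in general.

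\medskip

We put $G=c=\hbar=1$ and use the signature $(+,-,-,-)$. In the Galilean coordinates $x^\mu=(t,\mathbf x)$ of the Minkowski metric $\gamma_{\mu\nu}$, with $r=|\mathbf x|$, the equations of the RTG are
\be
R_{\mu\nu}=8\pi\Bigl(T_{\mu\nu}-\f12 g_{\mu\nu}T\Bigr)+\f{m^2}{2}(g_{\mu\nu}-\gamma_{\mu\nu}),
\label{field}
\ee
\be
\partial_\mu\tilde g^{\mu\nu}=0,\qquad
\tilde g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}=\gamma^{\mu\nu}+\Phi^{\mu\nu}.
\label{harm}
\ee
The trace of Eq.~\eqref{field} is the relation used in \cite{GLM},
\be
R+8\pi T=2m^2-\f{m^2}{2}\,\gamma_{\mu\nu}g^{\mu\nu}.
\label{trace}
\ee
The conditions imposed on the metric in \cite{GLM} are
\be
g_{00}>0
\label{g00}
\ee
and the Sylvester conditions for $g_{ik}$, which are equivalent to
\be
g^{00}>0.
\label{time}
\ee
The \textit{causality principle} of the RTG requires in addition that the light cone of $g_{\mu\nu}$ lie on or inside that of $\gamma_{\mu\nu}$.

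We must not exclude singularities by assumption. We therefore regard the $x^\mu$ as four scalar functions on the effective Riemann space, with $\gamma=dt^2-d\mathbf x^2$, and do not require them to be coordinates everywhere. Equation \eqref{harm} then says that they obey the wave equation $\nabla^\alpha\nabla_\alpha x^\mu=0$. We denote by $I^\pm$ and $J^\pm$ the chronological and causal futures and pasts in the metric $g$. Our standing assumptions are the following.

(A) The effective Riemann space is smooth and globally hyperbolic, with a spacelike Cauchy surface $\Sigma$. On $\Sigma$ we have $t=0$, and $\mathbf x$ maps $\Sigma$ diffeomorphically onto $\mathbb R^3$. Near $\Sigma$ the $x^\mu$ are coordinates and $t$ increases to the future. The space need not be complete, and we consider only $J^+(\Sigma)$.

(B) The half-space $t\ge0$ of the Minkowski space contains a closed set, the \textit{core}, which is compact in each slab $0\le t\le\tau$. The $x^\mu$ map a relatively open set $F\subset J^+(\Sigma)$, the \textit{far zone}, diffeomorphically onto the complement of the core. The \textit{exterior} is $D=I^-(F)\cap J^+(\Sigma)$, and the \textit{event horizon} $H$ is the boundary of $D$ in $I^+(\Sigma)$. In $D$ the vector $\nabla t$ is timelike and future-directed; this is condition \eqref{time}.

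(C) In the far zone $|\Phi^{\mu\nu}|\le1/10$, and the quantity
\be
e=|\Phi|^2+|\partial\Phi|^2+|\partial^2\Phi|^2+\sum_{\mu,\nu}|T^{\mu\nu}|
\label{e}
\ee
satisfies $\int_{r>\ell}e\,d^3x\to0$ as $\ell\to\infty$, uniformly on bounded intervals of $t$.

For a core $r\le L$ the surface $H$ is the usual event horizon. The core may also move or split into several parts. Condition \eqref{g00} is not assumed for the present, so that ergoregions are allowed.

Let us note that the smoothness of $t$ on $H$ is no restriction. Suppose that $t$ were given only in $D$. Since $D$ contains the past of each of its points down to $\Sigma$, the function $t$ would coincide there with the solution of the linear wave equation with the same data on $\Sigma$, and this solution is smooth everywhere. Thus a horizon which develops from regular data cannot be moved to $t=\infty$. Also $t\ge\tau$ at every point of $H$ reached by a signal sent from the far zone at time $\tau$. So $t$ is a meaningful clock on the horizon.

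The total energy-momentum tensor $\Theta^{\mu\nu}$ of the RTG and the total energy $M$ are given by
\be
16\pi\,\Theta^{\mu\nu}=(\Box+m^2)\Phi^{\mu\nu},\qquad
M=\int_\Sigma\Theta^{00}\,d^3x,
\label{theta}
\ee
where $\Box=\partial_t^2-\Delta$. With the help of the Landau--Lifshitz form of the Einstein tensor \cite[\S\,96]{LL} and of Eq.~\eqref{harm}, Eq.~\eqref{field} becomes, in the far zone,
\begin{multline*}
\tilde g^{\alpha\beta}\partial_\alpha\partial_\beta\Phi^{\mu\nu}
+m^2\Bigl[\sqrt{-g}\,\tilde g^{\mu\nu}
+\Bigl(\tilde g^{\mu\alpha}\tilde g^{\nu\beta}-\f12\tilde g^{\mu\nu}\tilde g^{\alpha\beta}\Bigr)\gamma_{\alpha\beta}\Bigr]\\
=16\pi(-g)T^{\mu\nu}+O(|\partial\Phi|^2).
\end{multline*}
Since $\sqrt{-g}=1+\f12\gamma_{\alpha\beta}\Phi^{\alpha\beta}+O(|\Phi|^2)$, the square bracket equals $\Phi^{\mu\nu}+O(|\Phi|^2)$. Hence
\be
|\Theta^{\mu\nu}|\le \mathrm{const}\cdot e\quad\text{in }F,
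\label{quad}
\ee
and in particular $M$ is finite.

By a \textit{cut-off} we mean a smooth function $\psi(t,\mathbf x)$, $0\le\psi\le1$, which equals $1$ near the core and has compact support in each slab $0\le t\le\tau$. We transfer it to $J^+(\Sigma)$ by putting $\psi=1$ outside $F$; the result is smooth. With $\chi=1-\psi$ we define
\be
V(t)=\int\psi\,d^3x,\qquad
M_\psi(t)=\f1{16\pi}\int(\Box+m^2)(\chi\Phi^{00})\,d^3x .
\label{Mpsi}
\ee
The quantity $M_\psi$ is the energy of the far zone, and it depends only on the field there.

We call the system \textit{isolated} if $\int_F e\,d^3x$ is bounded in $t$ and there is a cut-off whose first and second derivatives are bounded and whose support at time $t$ has bounded volume. The norms of $\Phi$ entering \eqref{e} stay bounded for the free Klein--Gordon equation, so this condition allows radiation. It says nothing about the sign of the radiated energy. From
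\[
16\pi M_\psi=\int\bigl(16\pi\chi\Theta^{00}+2\gamma^{\mu\nu}\partial_\mu\chi\,\partial_\nu\Phi^{00}+\Phi^{00}\,\Box\chi\bigr)d^3x,
\]
Eq.~\eqref{quad} and the Cauchy--Schwarz inequality we see that $V$ and $M_\psi$ are bounded for an isolated system.

\medskip

Below we express the area of the horizon through a conserved current. That $\tilde g^{00}$ is a positive conserved density is known; it is the basis of the interpretation of Eqs.~\eqref{field}, \eqref{harm} in \cite{S}. We shall use its flux through $H$.

We need two facts of causal theory \cite[Ch.~6]{HE}. The boundary of the past of any set is an achronal Lipschitz hypersurface. In a globally hyperbolic space the causal past of a compact set is closed and meets $J^+(\Sigma)$ in a compact set. For a future-directed causal vector field $Z$ we write $\mathcal F(Z,S)\ge0$ for its flux through a part $S$ of such a hypersurface.

Let $A(t)$ be the area, in the metric $g$, of the section $H_t$ of $H$ at time $t$. It is defined for almost all $t$. Take a point where $H$ has a tangent hyperplane on which $dt\ne0$. The tangent plane of the section is either degenerate, and then contributes no area, or spacelike. In the second case let $e_1,e_2$ be an orthonormal basis of it. Let $e_3$ be tangent to $H$ and orthogonal to $e_1,e_2$, with $dt(e_3)=1$. Both $\nabla t$ and $e_3$ lie in the Lorentzian plane orthogonal to $e_1,e_2$, so the volume form $\omega$ satisfies
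\[
\omega(\nabla t,e_3,e_1,e_2)^2=g(\nabla t,e_3)^2-g(\nabla t,\nabla t)\,g(e_3,e_3)\ge1 .
\]
Here $g(\nabla t,\nabla t)\ge0$ by continuity from $D$, and $g(e_3,e_3)\le0$ because $H$ is achronal. The coarea formula \cite[3.2.22]{F} now gives
\be
\int_0^\tau A(t)\,dt\le\mathcal F\bigl(\nabla t,\,H\cap\{t\le\tau\}\bigr).
\label{area}
\ee

To estimate the flux, let $Z$ be any smooth field which is future-directed causal or zero in $D$ and on $\Sigma$, and which has $\nabla_\mu Z^\mu\le0$ in $D$. Let $Q\subset H\cap\{t\le\tau\}$ be compact. Let $Q'$ be the part of the support of $d\psi$ with $t\le\tau$; it is a compact subset of $F$. Put
\[
P=J^-(Q\cup Q')\cap J^+(\Sigma).
\]
The set $P$ is compact and lies in the closure $\bar D$ of $D$. There $t$ does not decrease along future-directed causal curves, so $0\le t\le\tau$ on $P$. Hence $P$ meets the support of $d\psi$ exactly in $Q'$.

The boundary of $P$ consists of a part of $\Sigma$ and of an achronal Lipschitz hypersurface $S$. We have $Q\subset S$, because the interior points of $P$ lie in $I^-(Q\cup Q')\cap J^+(\Sigma)\subset D$, while $Q$ is disjoint from $D$. The flux of $\psi Z$ is non-negative on every part of $S$, and $\psi=1$ on $Q$. The Gauss theorem for $\psi Z$ in $P$ therefore yields
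\be
\mathcal F(Z,Q)\le\int_\Sigma\psi\sqrt{-g}\,Z^0\,d^3x
+\int_0^\tau\!dt\int\sqrt{-g}\,Z^\mu\partial_\mu\psi\,d^3x .
\label{gauss}
\ee
The right-hand side involves only the initial data and the far zone. No point behind the horizon has been used.

Take $Z=\nabla t$, so that $\sqrt{-g}\,Z^\mu=\tilde g^{0\mu}$ and $\nabla_\mu Z^\mu=0$. Exhausting $H\cap\{t\le\tau\}$ by compact sets, we find from Eqs.~\eqref{area} and \eqref{gauss}
\be
\int_0^\tau A\,dt\le V(\tau)+y(\tau),
\label{Vy}
\ee
where
\[
y(\tau)=\int_\Sigma\psi\Phi^{00}d^3x+\int_0^\tau\!dt\int\Phi^{0\mu}\partial_\mu\psi\,d^3x .
\]

So far the graviton mass has played no part. In the GTR the function $y$ may grow without limit. In the RTG it obeys the equation of a forced oscillator, as we now show. From Eq.~\eqref{harm},
\[
\partial_\mu(\Box+m^2)(\chi\Phi^{0\mu})=-(\Box+m^2)(\Phi^{0\mu}\partial_\mu\psi).
\]
We integrate this over a slab with a spatial cut-off at radius $\ell$, and let $\ell\to\infty$. At large distances $(\Box+m^2)(\chi\Phi^{0\mu})=16\pi\Theta^{0\mu}$, which is integrable by Eq.~\eqref{quad} and (C), so no term remains at infinity. The right-hand side has compact spatial support, and its integral over $\mathbf x$ is $-(\dddot y+m^2\dot y)$. Thus $\ddot y+m^2y+16\pi M_\psi$ is constant.

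For small $t$ the $x^\mu$ are coordinates on the whole support of $\psi$, and Eq.~\eqref{harm} gives $y=\int\psi\Phi^{00}d^3x$. Then $\ddot y+m^2y=\int(\Box+m^2)(\psi\Phi^{00})d^3x$, and the constant is $16\pi M$. So for all $t\ge0$
\be
\ddot y+m^2y=16\pi\,(M-M_\psi).
\label{osc}
\ee

The free oscillations of $y$ cancel over half a period. Indeed, two integrations by parts give
\[
y(\tau)+y(\tau+\pi/m)=\f1m\int_0^{\pi/m}\sin ms\;(\ddot y+m^2y)(\tau+s)\,ds .
\]
We introduce the mean value
\[
\overline M_\psi(\tau)=\f m2\int_0^{\pi/m}\sin ms\;M_\psi(\tau+s)\,ds ,
\]
write Eq.~\eqref{Vy} at the times $\tau$ and $\tau+\pi/m$, and add. Since $A\ge0$, we obtain
\be
\int_0^\tau A(t)\,dt\le\f{16\pi}{m^2}\bigl[M-\overline M_\psi(\tau)\bigr]
+\f{V(\tau)+V(\tau+\pi/m)}2 .
\label{main}
\ee

Thus, \textit{inequality \eqref{main} holds for every solution satisfying {\rm(A)--(C)}, every cut-off and every $\tau$. For an isolated system its right-hand side is bounded, and therefore}
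\be
\int_0^\infty A(t)\,dt<\infty .
\label{finite}
\ee
\textit{For every $a>0$ the total time during which $A\ge a$ is finite, so that a permanent black hole is impossible.}

In particular the area cannot tend to a positive limit, as it does when a star settles to a Kerr black hole. We have used neither an equation of state, nor an energy condition, nor the causality principle. Equation \eqref{main} also describes the only alternative to isolation. If $V$ is bounded and $A\ge a$ at all late times, then $\overline M_\psi(\tau)\le\mathrm{const}-m^2a\tau/16\pi$. The system must then deposit an infinite negative energy in the far zone.

\medskip

When the causality principle holds, no assumption on the energy at late times is needed, and the bound becomes explicit. Instead of isolation, suppose the following.

(D) The core lies in a cone $r\le L+vt$ with $0\le v<1$. The causality principle holds in $D$ and on $\Sigma$. For some $\delta>0$ and every $u_0$ there is a constant $C$ such that, in the part of $F$ with $t\le r+u_0$,
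\be
|\Phi^{\mu\nu}|\le C\,(1+r)^{-1-\delta}(1+|r-t|)^{-2-\delta}.
\label{decay}
\ee

Let $\mathbf n$ be a constant unit vector, $u=t-\mathbf n\cdot\mathbf x$ and $k_\mu=\partial_\mu u$. By causality $u$ does not decrease along future-directed causal curves. Hence $\nabla u$ is future-directed causal or zero in $D$ and on $\Sigma$. Since $\gamma^{\mu\nu}k_\mu k_\nu=0$, we also have
\be
\Phi^{\mu\nu}k_\mu k_\nu=\tilde g^{\mu\nu}k_\mu k_\nu\ge0\quad\text{in }F.
\label{nec}
\ee

Fix a compact $Q\subset H$ and a number $u_0\ge\max_Qu$. Let $\zeta(u)$ be smooth and non-increasing, equal to $1$ for $u\le u_0$ and to $0$ for $u\ge u_0+1$. The field $Z=\zeta\nabla u$ has divergence $\zeta' g(\nabla u,\nabla u)\le0$, so Eq.~\eqref{gauss} applies to it. We choose $\psi$ with support in $r\le L+1+vt$. On this support $u\ge(1-v)t-L-1$, and hence $\psi\zeta=0$ at $t=\tau$ when $\tau$ is large.

In Eq.~\eqref{gauss} we substitute $\sqrt{-g}\,Z^\mu=\zeta k^\mu+\zeta\Phi^{\mu\nu}k_\nu$, where $k^\mu=\gamma^{\mu\nu}k_\nu$. Because $k^\mu\partial_\mu\zeta=0$, the first term contributes $\int_{t=\tau}\psi\zeta\,d^3x=0$. For the second term, Eqs.~\eqref{harm} and \eqref{nec} give
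\[
\zeta\Phi^{\mu\nu}k_\nu\partial_\mu\psi
=-\partial_\mu(\chi\zeta\Phi^{\mu\nu}k_\nu)+\chi\zeta'\Phi^{\mu\nu}k_\mu k_\nu
\le-\partial_\mu(\chi\zeta\Phi^{\mu\nu}k_\nu).
\]
By Eq.~\eqref{decay}, $\Phi$ is integrable at infinity in the slab, and so
\be
\mathcal F(\nabla u,Q)\le\int_\Sigma\zeta\Phi^{0\nu}k_\nu\,d^3x-\int_{t=\tau}\chi\zeta\Phi^{0\nu}k_\nu\,d^3x .
\label{plane}
\ee

The last integral extends over the half-space $\mathbf n\cdot\mathbf x\ge s$, where $s=\tau-u_0-1$. This half-space cuts the area $2\pi r(r-s)$ out of the sphere of radius $r\ge s$, and $r-s\le|r-\tau|+|u_0|+1$. By Eq.~\eqref{decay} the integral is therefore $O(\tau^{-\delta})$. We let $\tau\to\infty$ and then $u_0\to\infty$. Adding the inequalities for $\mathbf n$ and $-\mathbf n$, we arrive at
\[
\mathcal F(\nabla t,Q)\le\int_\Sigma\Phi^{00}\,d^3x .
\]

It remains to identify the right-hand side. On $\Sigma$, Eq.~\eqref{harm} gives
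\[
\Box\Phi^{00}=\partial_i\partial_k(\Phi^{ik}-\delta^{ik}\Phi^{00}).
\]
Both $\Phi$ and $\Box\Phi^{00}=16\pi\Theta^{00}-m^2\Phi^{00}$ are integrable. Integration against a cut-off at radius $\ell$ gives $O(\ell^{-2})$, so $\int_\Sigma\Box\Phi^{00}d^3x=0$. Hence $\int_\Sigma\Phi^{00}d^3x=16\pi M/m^2$, and Eq.~\eqref{area} leads to
\be
\int_0^\infty A(t)\,dt\le\f{16\pi M}{m^2}.
\label{sharp}
\ee

Thus, \textit{under conditions {\rm(A)--(D)} the total energy is non-negative and inequality \eqref{sharp} holds. The area of the horizon can exceed the fraction $\varepsilon$ of the Schwarzschild value $16\pi M^2$, with $M>0$, for a total time of at most $1/(\varepsilon m^2M)$.}

The time scale estimated in \cite{MG} is therefore a rigorous upper bound in the RTG. A hole losing all its energy at the rate $m^2A/16\pi$ would give equality in Eq.~\eqref{sharp}. This suggests that the constant cannot be lowered, but we do not prove it. We also note that the causality principle is a strong hypothesis, which gravitational radiation may violate \cite{PS}. For this reason Eqs.~\eqref{main} and \eqref{finite} were derived without it.

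\medskip

Equation \eqref{finite} still admits a horizon which shrinks. We now show that conditions of the kind used in \cite{GLM} exclude this too. Suppose the following.

(E) The Minkowski coordinates are regular up to the horizon: they embed a neighbourhood of $\bar D$ in the half-space $t\ge0$, and the image of $\bar D$ is closed. On $H$ conditions \eqref{g00} and \eqref{time} hold, and for some constant $b\ge1$
\be
\sum_i(g^{0i})^2\le b^2(g^{00})^2 .
\label{shift}
\ee

Inequality \eqref{shift} with $b=1$ follows from the causality principle on $H$, applied to the vector $\nabla t$. We identify $\bar D$ with its image.

Let $p\in H$. The open set $I^+(p)$ does not meet $\bar D$. Hence at some time $t_0$ there is a closed Euclidean ball of radius $r_0>0$ disjoint from $\bar D$. The same ball is disjoint from $\bar D$ at all later times. For otherwise a line $\mathbf x=\mathrm{const}$ issuing from it would have a first point in $\bar D$, and this point would lie on $H$. By \eqref{g00} the line is timelike there, so its preceding points would lie in $D$, which is a contradiction.

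At each time $t\ge t_0$ every ray from the centre of the ball reaches the far zone, and so crosses $H_t$ outside the ball. The radial projection of $H_t$ onto the surface of the ball is therefore surjective, and it does not increase distances. Hence the Euclidean area of $H_t$ is at least $4\pi r_0^2$.

We compare this with the area in the metric $h_{ik}=-g_{ik}$, whose inverse is $h^{ik}=-g^{ik}+g^{0i}g^{0k}/g^{00}$. The covectors $dx^i$ annihilate the timelike vector $\partial_t$, so $g^{ii}<0$. By Eq.~\eqref{shift},
\[
\sum_ih^{ii}\le-\sum_ig^{ii}+b^2g^{00}\le b^2\gamma_{\mu\nu}g^{\mu\nu}.
\]
Let $\lambda_1,\lambda_2$ be the two largest eigenvalues of $h^{ik}$. On any plane the ratio of the $h$-area to the Euclidean area is at least $(\lambda_1\lambda_2)^{-1/2}\ge2/\sum_ih^{ii}$. The section $H_t$ is compact, and by Eq.~\eqref{trace} we may put
\[
\Lambda(t)=\max_{H_t}\gamma_{\mu\nu}g^{\mu\nu}=4-\f2{m^2}\min_{H_t}\,(R+8\pi T)>0 .
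\]
Then $A(t)\ge8\pi r_0^2/(b^2\Lambda(t))$ for almost all $t\ge t_0$, and
\be
\int_{t_0}^\infty\f{dt}{\Lambda(t)}\le\f{b^2}{8\pi r_0^2}\int_0^\infty A\,dt .
\label{curv}
\ee
If $\Lambda$ grows at most linearly, the left-hand side diverges, in contradiction with Eq.~\eqref{finite} or Eq.~\eqref{sharp}.

Thus, \textit{let a system satisfy {\rm(A)--(C)} and {\rm(E)}, and let it be isolated or satisfy {\rm(D)}. If $R+8\pi T\ge-\mathrm{const}\cdot(1+t)$ on the horizon, then the horizon is empty. Every event after $\Sigma$ can then send a signal to the far zone, and no black hole is formed.}

In spherical symmetry inequality \eqref{shift} is not needed. The section $H_t$ then contains a sphere with $r\ge r_0$. If its area is $4\pi W$, conditions \eqref{g00} and \eqref{time} give $\gamma_{\mu\nu}g^{\mu\nu}\ge2r^2/W$, and Eq.~\eqref{curv} follows with $b=1$. For an isolated body this proves the no-black-hole statement of \cite{GLM}, with the bound on $R$ and $T$ taken as a hypothesis. That hypothesis is now needed only from one side, only on the horizon, and only up to linear growth.

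\medskip

We finally show that boundedness of $R$ and $T$ does not follow from the equations, even if the metric is smooth for all $t\ge0$ and causal. Homogeneous models in the RTG were studied earlier: the Friedmann model of \cite{MC} has bounded density, while Kasner and vacuum models were rejected in \cite{P,C} as unphysical or acausal. Our solution contains matter, and we consider it only from the initial instant onwards.

Take a perfect fluid at rest with $p=w\rho$, $0\le w\le1$, and the interval
\be
ds^2=N^2dt^2-\sum_ia_i^2(dx^i)^2,\qquad a_i=e^{\beta_i(t)},\quad N=a_1a_2a_3 .
\label{bianchi}
\ee
Here $\tilde g^{00}=1$ and $\tilde g^{0i}=0$, so Eq.~\eqref{harm} is satisfied. The fluid equations give $\rho=\rho_0N^{-1-w}$, with $\rho_0>0$. Equations \eqref{field} reduce to
\be
\ddot\beta_i=4\pi(1-w)\rho_0N^{1-w}+\f{m^2}2\Bigl(\f{N^2}{a_i^2}-N^2\Bigr),
\label{ode}
\ee
\be
\sum_{i<k}\dot\beta_i\dot\beta_k=8\pi\rho_0N^{1-w}
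+\f{m^2}4\Bigl(\sum_i\f{N^2}{a_i^2}-2N^2-1\Bigr).
\label{con}
\ee
Differentiation shows that Eq.~\eqref{ode} preserves Eq.~\eqref{con}. We put $\beta_i(0)=0$ and choose $\kappa>0$ and the initial velocities in one of two ways:
\begin{align*}
&\text{(i)}\quad w=1,\quad\dot\beta(0)=(-\kappa,-\kappa,-\kappa),\quad 3\kappa^2=8\pi\rho_0,\quad\kappa^2>2m^2;\\
&\text{(ii)}\quad 0\le w\le1,\quad\dot\beta(0)=\Bigl(-2\kappa,-2\kappa,\,\kappa-\f{2\pi\rho_0}\kappa\Bigr),\quad\kappa^2>16\pi\rho_0+2m^2 .
\end{align*}
In both cases Eq.~\eqref{con} holds at $t=0$. In case (i) the solution is isotropic, and hence spherically symmetric.

Let $q=(-\kappa,-\kappa,-\kappa)$ in case (i) and $q=(-2\kappa,-2\kappa,\kappa)$ in case (ii). Initially $|\dot\beta_i-q_i|<\kappa/4$. As long as $|\dot\beta_i-q_i|\le\kappa/4$, the sum of any two of the $\dot\beta_i$ is at most $-\kappa/2$, and the sum of all three is at most $-2\kappa$. Therefore
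\be
N/a_i\le e^{-\kappa t/2},\qquad N\le e^{-2\kappa t},
\label{est}
\ee
and Eq.~\eqref{ode} gives
\[
|\ddot\beta_i|\le4\pi(1-w)\rho_0\,e^{-2(1-w)\kappa t}+\f{m^2}2e^{-\kappa t}.
\]
On integrating, we find $|\dot\beta_i-q_i|\le m^2/(2\kappa)$ in case (i), and $|\dot\beta_i-q_i|\le(4\pi\rho_0+m^2/2)/\kappa$ in case (ii). Both bounds are less than $\kappa/4$. By continuity the solution exists for all $t\ge0$ and obeys \eqref{est}.

This metric is smooth on the whole half-space $t\ge0$. It satisfies \eqref{g00} and \eqref{time}, and also the causality principle, since $N/a_i\le1$. Nevertheless
\be
\rho\ge\rho_0e^{2(1+w)\kappa t}\to\infty,\qquad
\int_0^\infty N\,dt\le\f1{2\kappa},
\label{blow}
\ee
and $R+8\pi T\to-\infty$ by Eq.~\eqref{trace}. The infinite interval of Minkowski time is a finite interval of proper time. This is where the passage from continuity to boundedness in \cite{GLM} fails.

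The effect does not depend on the infinite extent of the matter. To see this we use the known fact \cite{BD} that in a massive theory the Hamiltonian constraint determines the lapse algebraically. At $t=0$ take $g_{ik}=-\delta_{ik}$, $g_{0i}=0$, $g_{00}=N^2(\mathbf x)$, and put $K_{ik}=-\partial_tg_{ik}/(2N)$. Let $\epsilon$ and $\mathbf j$ be the energy and momentum densities of the fluid. The constraints contained in Eq.~\eqref{field} are
\be
(K_{ii})^2-K_{ik}K_{ik}=16\pi\epsilon+\f{m^2}2(1-N^{-2}),\qquad
\partial_iK_{kk}-\partial_kK_{ik}=8\pi j_i ,
\label{constr}
\ee
with summation over repeated indices.

Fix $r_1>4/\kappa$. Let $\theta(r)$ and $\sigma(r)$ be smooth with values in $[0,1]$. We require $\theta=1$ for $r\le r_1$ and $\theta=0$ for $r\ge r_1+1$, and $\sigma=1$ for $r\le r_1+1$ and $\sigma=0$ for $r\ge r_1+2$. Put $K_{ik}=\theta\,\mathrm{diag}\,\dot\beta(0)$, define $\mathbf j$ by the second of Eqs.~\eqref{constr}, and set
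\[
\epsilon=\rho_0\sigma+\f{|\mathbf j|^2}{\rho_0},\qquad
N^{-2}=1+\f{32\pi}{m^2}\,(\epsilon-\rho_0\theta^2)\ge1 .
\]
Then the first of Eqs.~\eqref{constr} holds as well. We have $|\mathbf j|\le\epsilon/2$, and $\epsilon\ge\rho_0$ on the support of $\mathbf j$. The map $\mathbf v\mapsto(1+w)\mathbf v/(1+wv^2)$ is a diffeomorphism of the open unit ball. Hence the relations
\[
\epsilon=\rho\,\f{1+wv^2}{1-v^2},\qquad\mathbf j=\f{(1+w)\rho\,\mathbf v}{1-v^2}
\]
determine a smooth density $\rho\ge0$ and a smooth velocity $\mathbf v$, with $\mathbf v=0$ where $\mathbf j=0$. The derivatives $\partial_t\tilde g^{0\mu}$ are fixed by Eq.~\eqref{harm}.

These data coincide with those of the Minkowski space for $r\ge r_1+2$, and with those of the solution \eqref{bianchi} for $r\le r_1$. They satisfy \eqref{g00} and \eqref{time}. They satisfy the causality principle because $N\le1$. In case (i) they are spherically symmetric.

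By Eq.~\eqref{est}, a signal in the metric \eqref{bianchi} covers a coordinate distance of at most $2/\kappa$ during the whole evolution. So the cylinder $r<r_1-2/\kappa$, $t\ge0$ lies in the domain of dependence of the ball $r\le r_1$. The solution in that domain is determined by the data in the ball, as it is for the Einstein--Euler equations with $\rho>0$ in harmonic coordinates \cite{CB}; the mass term contains no derivatives of $g_{\mu\nu}$. It is therefore given by Eq.~\eqref{bianchi}. Moreover, no signal sent from $r<r_1-4/\kappa$ ever leaves the cylinder.

Thus, \textit{for every $m>0$ and every $w\in[0,1]$ there are smooth causal initial data of a finite body, exactly flat outside a ball, in whose central region the density becomes infinite in a finite proper time. In this region the metric stays smooth and causal at every finite $t$, and signals from its inner part never escape. For $w=1$ the body can be taken spherically symmetric.}

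We have not constructed the evolution of the outer layers of this body. Nor have we derived the isolation of a system from its initial data; it remains a hypothesis in Eq.~\eqref{finite}.

The graviton mass, then, does not prevent unlimited compression of matter. What it does is to turn the flux of the Minkowski time through the horizon, which bounds the time integral of the area, into a flux of energy, as Eq.~\eqref{osc} shows. An isolated system has only a finite supply of energy, and for this reason \textit{it cannot contain a permanent black hole}.

\renewcommand{\refname}{\normalsize\bf References}
\end{document}
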